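# Compressed sensing photoacoustic tomography in general domains and media reduces to compressed sensing on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In compressed sensing photoacoustic tomography (PAT), an acoustic wave is recorded through a few time-independent masks. Alberti, Campodonico and Santacesaria reduced this problem to Fourier undersampling for the disk, the ball and the square with constant sound speed, and asked about general domains. We prove a reduction for smooth domains of any shape and dimension, any smooth sound speed, and both the free-space and the bounded domain model. The sources must avoid a focal set of codimension two. Masks that stably solve a static compressed sensing problem on the boundary also solve the PAT problem, at infinite resolution. In the plane, $2K+1$ trigonometric masks determine a source whose support, or whose edge set, meets each wavefront at most $K$ times. At least $2K$ masks are needed for stability. In three dimensions, $8K$ masks determine sources carried by such networks of curves. Under a mild clustering condition, $K$ random Fourier masks suffice for convex recovery, up to constants and logarithms. We also prove the estimate for the square conjectured by the same authors.

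**Keywords:** Photoacoustic tomography, compressed sensing, structured sampling, variable sound speed, Volterra equations, moment problems.

## 1. Introduction

### 1.1 Physical background

In photoacoustic tomography (PAT), a light pulse is absorbed by tissue and produces an initial pressure $f$. The resulting sound wave is recorded on a surface, and $f$ is computed from the record. Blood absorbs much more strongly than the surrounding tissue, so $f$ is often concentrated near a network of curves. In other applications it is nearly constant between a few interfaces. One hopes that such sources can be imaged with few measurement channels.

### 1.2 Mathematical models

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain. The sound speed $c\in C^\infty(\mathbb R^d)$ is known, positive, and constant outside a compact set. With $\Box=c^{-2}\partial_t^2-\Delta$, the pressure satisfies
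$$\Box p=0,\qquad p(\cdot,0)=f,\qquad \partial_tp(\cdot,0)=0.$$

**Free-space model.** The equation holds in $\mathbb R^d$, and the observed quantity is $g=p|_{\partial\Omega}$.

**Bounded domain model.** The equation holds in $\Omega$ with $p|_{\partial\Omega}=0$, and the observed quantity is $g=\partial_\nu p|_{\partial\Omega}$.

A *mask* is a real function $\Phi\in C^\infty(\partial\Omega)$. It records the signal
$$g_\Phi(t)=\int_{\partial\Omega}g(y,t)\Phi(y)\,dS(y),\qquad 0<t<T.$$
The *data* are the signals of $m$ masks $\Phi_1,\dots,\Phi_m$. We allow $f$ to be a finite real measure with compact support in $\Omega$. Then $g_\Phi$ is a distribution that vanishes near $t=0$.

### 1.3 Compressed sensing in photoacoustic tomography

Compressed sensing (CS) has been used in PAT for some time, see for instance [2, 18]. The basic theoretical problem is to decide which masks, and how many, determine a source of simple structure.

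Alberti, Campodonico and Santacesaria [1] considered the disk, the ball and the square with $c=1$. They showed that a trigonometric or spherical harmonic mask yields a whole row of generalised Fourier coefficients of $f$. They left three questions open:

1. the extension to general domains, where variables do not separate;
2. recovery guarantees, in infinite dimensions, for the resulting structured sampling;
3. a stability estimate for the square that is uniform in the mask.

The closest recovery theorem we know is due to Felisi [7]. It concerns the free-space model in $\mathbb R^3$ with $c=1$, and assumes that the full data are stable. A source with $s$ wavelet coefficients up to scale $2^{-j_0}$ is recovered from about $sj_0$ detectors, up to logarithms. For a source carried by curves, this number grows with the resolution. For discrete images, sampling along Cartesian lines in frequency was analysed in [4, 15].

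### 1.4 Main contribution of this work

Distances denoted by $\operatorname{dist}$ refer to the travel time metric $c^{-2}dx^2$ on $\mathbb R^d$, and $\tau(x)=\operatorname{dist}(x,\partial\Omega)$. For $y\in\partial\Omega$, let $s\mapsto E(y,s)$, $s\in\mathbb R$, be the unit-speed geodesic that leaves $y$ along the inner normal. The *wavefront* at time $s$ is the map $E(\cdot,s)$.

Let $Z\subset\Omega$ be the set of points $x$ such that, for some $y$, we have $x=E(y,\tau(x))$ and $dE(y,\tau(x))$ is singular. This set is compact and has Hausdorff dimension at most $d-2$ [11]. For $c=1$, it is the centre of a ball, and it consists of two points for an ellipse.

**Standing assumptions.** We fix a compact set $\omega\subset\Omega\setminus Z$ and a time $T>\max_\omega\tau$. A *source* is a finite real measure supported in $\omega$.

The condition on $T$ only says that sound from every point of $\omega$ reaches the boundary. We assume neither convexity nor nontrapping, and $\omega$ may contain caustics and points where wavefronts cross.

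**Meta-theorem.** *Suppose that the moments $\int\Phi_l\,d\mu$, $1\le l\le m$, stably determine the measures $\mu$ on $\partial\Omega$ of a given class. Then the PAT data of the same $m$ masks determine every source whose slices along the wavefronts belong to that class.*

The precise statement is Theorem 2.3. To describe its consequences, call a Borel set $\Sigma$ *$K$-thin* if
$$S_s(\Sigma)=\{y\in\partial\Omega:E(y,s)\in\Sigma\}$$
has at most $K$ points for every $0<s<T$. Below a flat sensor with $c=1$, a network of curves is $K$-thin if it has at most $K$ points at each depth.

- In 2D, $2K+1$ trigonometric masks distinguish sources with $K$-thin support, and piecewise constant sources with $K$-thin edges. A nonnegative source with $K$-thin support is the only nonnegative solution of the data equations (Theorem 3.1).
- In dimension $d$, $2K(d+1)$ generic polynomial masks distinguish sources with $K$-thin support (Theorem 4.1).
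- If the crossing points form clusters of bounded size at scale $\delta$, then $O(K\log^2(2K)\log(2/\delta))$ random Fourier masks allow exact recovery by convex optimisation (Theorem 4.2).
- If the normal rays neither cross nor focus up to time $T$, the uniqueness statements come with Lipschitz stability in a weak norm. For sources with $K$-thin support this stability requires at least $2K$ masks (Theorem 2.3 and Corollary 2.4).

These numbers do not depend on the sound speed, on the shape of the domain or on a resolution. This answers the first question of [1] away from $Z$, and the second for the classes above. Our stability constants are not explicit and may grow quickly with the frequency of the masks. In this respect the estimate of [7] is stronger in its setting.

The proof rests on the classical progressing wave expansion [5, Chapter VI], whose leading term is also the amplitude formula of the boundary control method [3]. It gives $m$ Volterra equations that involve infinitely many unknown moments. The new point is that a stable CS inequality closes this system. A related use of transversal control and Gronwall's inequality appears in the work on angularly controlled coefficients [16, 17].

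### 1.5 Structure of the paper

Section 2 proves the reduction for both models. Section 3 treats planar domains and Section 4 treats all dimensions. Section 5 lists open problems. Appendix A answers the third question of [1].

## 2. Reduction to the boundary

### 2.1 A general formula

Put $G_\Phi[f]=g_\Phi$ in the free-space model and $G_\Phi[f](t)=-\int_0^tg_\Phi$ in the bounded domain model. The two signals carry the same information.

We call the configuration *tubular* if $E$ is an embedding of $\partial\Omega\times[-T,T]$. In the bounded domain model we only require this on $\partial\Omega\times[0,T]$.

Given a partition $0=a_0<\dots<a_J=T$, set
$$\omega_j=\{x\in\omega:\tau(x)\ge a_j\},\qquad \mathcal N_j=\{(y,s)\in\partial\Omega\times(0,a_{j+1}):E(y,s)\in\omega_j\}.$$
Note that $s\ge a_j$ on $\mathcal N_j$. Given a positive weight $w$, we lift a source $f$ to a measure $\Lambda_jf$ on $\mathcal N_j$ by
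$$\int\varphi\,d\Lambda_jf=\int_{\omega_j}\ \sum_{(y,s)\in\mathcal N_j,\ E(y,s)=x}w(y,s)\varphi(y,s)\,df(x).\tag{1}$$

Disintegrate the lift as $d\Lambda_jf(y,s)=df_s(y)\,d\gamma(s)$, where $\gamma$ is a finite positive measure on $[a_j,a_{j+1})$. The measures $f_s$ on $\partial\Omega$ are the *slices* of $f$. Statements about slices are meant for $\gamma$-almost every $s$. When two sources are compared we use the same $\gamma$ for both. Changing $\gamma$ only rescales the slices.

**Theorem 2.1.** *There are a partition and a weight $w$, bounded above and below and independent of the masks, with the following properties. The map $E$ is a local diffeomorphism at the points of $\mathcal N_j$, and the sum in (1) has a bounded number of terms.*

*For each mask $\Phi$, each $n\in\mathbb N$ and each $j$, there is a kernel $k(y,s,t)$, defined for $y\in\partial\Omega$ and $0\le s\le t<a_{j+1}$, with bounded continuous derivatives up to order $n$. Every source $h$ supported in $\omega_j$ satisfies*
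$$G_\Phi[h]=\Big(\int\Phi\,dh_t\Big)d\gamma(t)+\Big(\int_{s\le t}\int k(y,s,t)\,dh_s(y)\,d\gamma(s)\Big)dt\quad\text{on }(0,a_{j+1}).\tag{2}$$
*In the tubular case one can take $J=1$.*

For the harmonic masks in a disk or a ball with $c=1$, the kernel can be taken proportional to $\Phi(y)$. Each equation (2) can then be solved separately, as in [1]. In general the kernel involves all the moments of the earlier slices.

The proof uses the wave emitted by a mask. Let $H_0$ be the Dirac mass at $t=0$, and $H_i(t)=t_+^{i-1}/(i-1)!$ for $i\ge1$. Let $W_\Phi$ vanish for $t<0$ and solve

- $\Box W_\Phi=(\Phi\,dS)\otimes H_0'$ in $\mathbb R^d\times\mathbb R$, in the free-space model;
- $\Box W_\Phi=0$ in $\Omega\times\mathbb R$ with boundary value $\Phi\otimes H_0$, in the bounded domain model.

After convolution in time with a test function, $W_\Phi$ is smooth in $\Omega$. Green's formula gives the reciprocity identity
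$$G_\Phi[h](t)=\int W_\Phi(x,t)\,c(x)^{-2}\,dh(x),\qquad t>0,\tag{3}$$
in the sense of distributions. By finite speed of propagation, $W_\Phi$ vanishes where $t<\operatorname{dist}(x,\operatorname{supp}\Phi)$.

In the free-space model, fix $s_*>0$ such that $E$ embeds $\partial\Omega\times[-s_*,0]$, taking $s_*=T$ in the tubular case. In the bounded domain model put $s_*=\infty$.

**Lemma 2.2.** *Let $I\subset\partial\Omega$ be open and $0<b<b'$. Suppose that $E$ embeds $I\times[0,b')$ in $\Omega\cup I$, and use $(y,s)$ as coordinates on this tube. Let $\Phi\in C_c^\infty(I)$ and $n\in\mathbb N$. Then, for $x\in\Omega$ and $t<\min(b,\tau(x)+s_*)$,*
$$W_\Phi=\alpha(y,s)\Phi(y)H_0(t-s)+\sum_{i=1}^{i_0}\alpha_i(y,s)H_i(t-s)+\mathcal R(x,t).$$
*Here $\alpha>0$ is smooth and independent of $\Phi$ and $I$, the $\alpha_i$ are smooth and vanish for $y\notin\operatorname{supp}\Phi$, and $\mathcal R\in C^{n+1}(\Omega\times(-\infty,b])$. The explicit terms are extended by zero outside the tube.*

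*Proof.* We have $|\nabla s|=c^{-1}$. With $\mathcal L=2\nabla s\cdot\nabla+\Delta s$, it follows that
$$\Box\big(\alpha_iH_i(t-s)\big)=(\mathcal L\alpha_i)H_i'(t-s)-(\Delta\alpha_i)H_i(t-s).$$
We solve $\mathcal L\alpha_0=0$ and $\mathcal L\alpha_i=\Delta\alpha_{i-1}$. These are linear ordinary differential equations along the rays, so they do not enlarge the support in $y$.

In the bounded domain model we prescribe $\alpha_0=\Phi$ and $\alpha_i=0$ for $i\ge1$ at $s=0$.

In the free-space model we make the construction on both sides of $\partial\Omega$, with phase $|s|$. On both sides we prescribe, at $s=0$,
$$\alpha_0=\tfrac c2\Phi,\qquad\alpha_i=\tfrac c2[\partial_\nu\alpha_{i-1}],$$
where $[\,\cdot\,]$ is the exterior value minus the interior one. The surface term in $\Box\sum_i\alpha_iH_i(t-|s|)$ is
$$\sum_{i=0}^{i_0}\big(2c^{-1}\alpha_iH_i'-[\partial_\nu\alpha_i]H_i\big)dS=\big(\Phi H_0'-[\partial_\nu\alpha_{i_0}]H_{i_0}\big)dS.$$
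We cut off the exterior part just beyond $|s|=s_*$. This creates a source at distance at least $s_*$ from $\Omega$, which does not affect $x\in\Omega$ for $t<\tau(x)+s_*$.

In both models $\alpha_0=\alpha\Phi$ with $\alpha>0$. The remaining error $\mathcal R$ solves the wave equation with zero initial data, and with zero boundary data in the bounded domain model. Its right-hand side has $i_0-2$ continuous time derivatives with values in $H^{-1}$, and is of class $C^{i_0-2}$ inside $\Omega$. The energy estimate shows that $\mathcal R$ has $i_0-2$ continuous time derivatives with values in $L^2$. Interior elliptic regularity, applied repeatedly to $\Delta\mathcal R=c^{-2}\partial_t^2\mathcal R-\Box\mathcal R$, gives $\mathcal R\in C^{n+1}$ when $i_0$ is large. ∎

*Proof of Theorem 2.1.* We first show that only rays close to shortest paths matter.

Let $\omega'\subset\Omega\setminus Z$ be a compact neighbourhood of $\omega$. Suppose that $y\in\partial\Omega$, $x\in\omega'$ and $\operatorname{dist}(y,x)=\tau(x)$. A shortest path from $y$ to $x$ is then the normal ray. It is injective and lies in $\Omega$ for $s>0$. It has no focal point before $x$ because it is minimising, and none at $x$ because $x\notin Z$. Hence it has an embedded tube of length greater than $\tau(x)$.

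These pairs $(y,x)$ form a compact set. So there is $0<\varepsilon<s_*/2$ with the following property. Whenever $x\in\omega'$ and $\operatorname{dist}(y,x)\le\tau(x)+2\varepsilon$, the map $E$ embeds $I\times[0,\tau(x)+3\varepsilon)$ in $\Omega\cup I$, for some neighbourhood $I$ of $y$.

Take a partition with steps at most $\varepsilon$, fix $j$, and put
$$b=a_{j+1},\qquad U=\{x\in\operatorname{int}\omega':\tau(x)>a_j-\varepsilon\},\qquad Y=\{y\in\partial\Omega:\operatorname{dist}(y,\overline U)\le b\}.$$
We have $b\le\tau+2\varepsilon$ on $\overline U$. Thus the compact set $Y$ is covered by finitely many sets $I$ whose tubes are longer than $b$. Choose functions $\chi_I\in C_c^\infty(I)$ with sum $1$ near $Y$. In the tubular case take instead $b=T$, $U=\operatorname{int}\omega'$ and $Y=I=\partial\Omega$.

If $E(y,s)\in U$ and $0\le s\le b$, then $y\in Y$. So $E$ is a local diffeomorphism at $(y,s)$, and each $x\in U$ has at most one such preimage in each tube.

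The wave emitted by $(1-\sum\chi_I)\Phi$ does not reach $U$ before time $b$. Applying Lemma 2.2 to the masks $\chi_I\Phi$ and adding, we obtain on $U\times(-\infty,b)$
$$W_\Phi(x,t)=\sum_{E(y,s)=x,\ 0<s<b}\Big(\alpha\Phi H_0(t-s)+\sum_{i\ge1}\alpha_iH_i(t-s)\Big)+\mathcal R(x,t).\tag{4}$$
The amplitudes are smooth near $Y\times[0,b]$. We set $w=\alpha\cdot(c\circ E)^{-2}$.

It remains to distribute $\mathcal R$ among the rays that have arrived by time $t$. All the other terms of (4) vanish for $t<\tau(x)$, so $\mathcal R$ does too. By Taylor's formula in $t$, its derivatives of order $i\le n+1$ are $O((t-\tau(x))_+^{n+1-i})$. Define
$$\rho(x,t)=\sum_{E(y,s)=x,\ 0<s<b}(t-s)_+^{n+1}.$$
Locally in $x$, this is a finite sum over smooth branches $s=s(x)\ge\tau(x)$. At each point one of the branches equals $\tau(x)$, so $\rho\ge(t-\tau(x))_+^{n+1}$.

For $t>\tau(x)$, the derivatives of order $i\le n$ of $(t-s(x))_+^{n+1}/\rho$ are therefore $O((t-\tau(x))^{-i})$. It follows that the functions $\mathcal R\,(t-s(x))_+^{n+1}/\rho$, extended by zero to $t\le\tau(x)$, are of class $C^n$ with bounded derivatives. Their sum over the branches is $\mathcal R$.

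Take $\psi\in C_c^\infty(U)$ equal to $1$ on $\omega_j$. For $s\le t$ and $x=E(y,s)$, put
$$k(y,s,t)=\frac{\psi(x)}{\alpha(y,s)}\Big(\sum_{i\ge1}\alpha_i(y,s)\frac{(t-s)^{i-1}}{(i-1)!}+\mathcal R(x,t)\frac{(t-s)^{n+1}}{\rho(x,t)}\Big),$$
with $k=0$ where $\psi(x)=0$. Inserting (4) in (3) gives (2). ∎

### 2.2 The reduction principle

From now on the partition and the weight are those of Theorem 2.1. For a measure $\mu$ on $\partial\Omega$, let
$$A\mu=\Big(\int\Phi_l\,d\mu\Big)_{l=1}^m,\qquad\|\mu\|_{-n}=\sup\Big\{\int F\,d\mu:\|F\|_{C^n(\partial\Omega)}\le1\Big\}.$$
Write $G[h]=(G_{\Phi_l}[h])_{l=1}^m$. The symbol $\|\cdot\|$ denotes the total variation of a measure.

In the tubular case put $|\!|\!|h|\!|\!|=\int\|h_s\|_{-n}\,d\gamma(s)$. Up to a constant, this norm dominates the norm of $h$ in the dual of $C^n(\overline\Omega)$.

**Theorem 2.3.** *Let $\mathcal D$ be a cone of measures on $\partial\Omega$ such that*
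$$\|\mu\|_{-n}\le M|A\mu|,\qquad\mu\in\mathcal D,\tag{5}$$
*and let $h$ be a source whose slices belong to $\mathcal D$.*

1. *If the data of $h$ vanish on $(0,T)$, then $h=0$.*
2. *In the tubular case there is a constant $C$, independent of $h$, such that*
$$|\!|\!|h|\!|\!|\le C\|G[h]\|.\tag{6}$$

*Conversely, suppose that in the tubular case (6) holds for all sources with slices in a cone $\mathcal D=-\mathcal D$. Then $\|\mu\|_{-n}\le C|A\mu|$ for every $\mu\in\mathcal D$ such that $E(\operatorname{supp}\mu\times B)\subset\omega$ for some open interval $B\subset(0,T)$.*

In applications $h$ is the difference of two sources, and (5) is a stable recovery guarantee for the static operator $A$.

*Proof.* Suppose that $h$ is supported in $\omega_j$. For $\lambda>0$ define the finite quantity
$$X=\int_{[a_j,a_{j+1})}e^{-\lambda s}\|h_s\|_{-n}\,d\gamma(s).$$
The inner integrals in the last term of (2) are bounded by a constant times $\|h_s\|_{-n}$. Multiply (2) by $e^{-\lambda t}$, take total variations, and use $\int_s^\infty e^{-\lambda t}dt=e^{-\lambda s}/\lambda$. This gives
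$$\int_{[a_j,a_{j+1})}e^{-\lambda s}|Ah_s|\,d\gamma(s)\le\big\|G[h]|_{(0,a_{j+1})}\big\|+\frac{C_0}\lambda X,\tag{7}$$
with $C_0$ independent of $h$ and $\lambda$. By (5), the choice $\lambda=2MC_0$ yields
$$X\le2M\big\|G[h]|_{(0,a_{j+1})}\big\|.$$
In the tubular case this is (6), with $C=2Me^{\lambda T}$.

If the data vanish, we get $\Lambda_jh=0$. Each $x\in\omega_j$ with $\tau(x)<a_{j+1}$ has a preimage in $\mathcal N_j$, near which $E$ is a diffeomorphism. Thus $h$ vanishes near $x$, and $h$ is supported in $\omega_{j+1}$. Since $\omega_0=\omega$ and $\omega_J=\emptyset$, the first claim follows by induction.

For the converse, take the source with slices $h_s=1_B(s)\cos(\kappa s)\mu$, where $\gamma$ is Lebesgue measure. As $\kappa\to\infty$, the last term of (2) tends to zero in $L^1(0,T)$, by the Riemann–Lebesgue lemma and dominated convergence. Divide (6) by $\int_B|\cos\kappa s|\,ds$ and pass to the limit. ∎

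**Corollary 2.4.** *Suppose that the configuration is tubular and that $\omega$ has nonempty interior. If (6) holds for all differences of two sources concentrated on $K$-thin sets, then $m\ge2K$.*

*Proof.* Choose $2K$ distinct points $y_i$ and an interval $B$ with $E(y_i,B)\subset\omega$. A source on these $2K$ segments is a difference of the stated kind. By the converse in Theorem 2.3, $A$ is injective on the measures supported in $\{y_1,\dots,y_{2K}\}$. ∎

**Remark 2.5 (partial data).** Let $\Gamma\subset\partial\Omega$ be a neighbourhood of the set of boundary points that are nearest to some point of $\omega$. In the tubular case, or for a sufficiently fine partition, all slices are concentrated on $\Gamma$. Multiplying the masks by a smooth cutoff equal to $1$ on $\Gamma$ does not change $A$ on these slices, so the results below remain valid.

This includes an object placed under a finite flat sensor in free space. When the visibility condition fails, there is no Hölder stability for unrestricted sources, even with pointwise data [14].

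## 3. 2D domains

Let $d=2$, and let $\partial\Omega$ be one closed curve with a smooth regular parameter $\theta\in\mathbb R/2\pi\mathbb Z$. We use the $2K+1$ masks
$$1,\qquad\cos l\theta,\qquad\sin l\theta,\qquad1\le l\le K.$$

**Theorem 3.1.** *Two sources $f$ and $u$ with the same data are equal in each of the following cases.*

- *(a) Each of them is concentrated on a $K$-thin set.*
- *(b) Both are nonnegative, and $f$ is concentrated on a $K$-thin set.*
- *(c) Each of them is a function that is locally constant outside a closed $K$-thin set.*
- *(d) $f$ is the indicator function of a set with $2K$-thin boundary, and $u$ is a function with $0\le u\le1$.*

*In the tubular case, (6) holds for $h=u-f$ and $n=2K$ for every pair as in (a)–(d), with a constant independent of the pair.*

No smoothness or separation of the curves is required. In cases (b) and (d), the source is the only solution of a convex feasibility problem. By Corollary 2.4, the number of masks in (a) is within one of the smallest number that gives (6), whatever masks are used.

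The proof uses a quantitative form of the Sturm–Hurwitz theorem on sign changes. For uniqueness in the static problem with nonnegative measures, see also [6].

**Lemma 3.2.** *Let $\mathcal D$ be the cone of measures $\mu$ on the circle such that $q\mu\ge0$ for some*
$$q(\theta)=\pm\prod_{i=1}^{2K}\sin\frac{\theta-\theta_i}2,$$
*where repeated nodes $\theta_i$ are allowed. Then (5) holds with $n=2K$.*

*Proof.* The nodes leave a gap of length at least $\pi/K$. After a rotation, we may assume that $|\theta_i|\le\pi-\pi/(2K)$. Put $\zeta=\tan(\theta/2)$ and $\zeta_i=\tan(\theta_i/2)$.

Let $\|F\|_{C^{2K}}\le1$. Let $P$ be the Hermite interpolant, of degree less than $2K$, of $(1+\zeta^2)^KF$ at the nodes $\zeta_i$. By Newton's formula its coefficients are bounded, uniformly in the nodes. Thus $v=P(\zeta)/(1+\zeta^2)^K$ is a trigonometric polynomial of degree at most $K$ with bounded coefficients. The same is true of $q$.

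For $|\theta|\le\pi-\pi/(4K)$, the interpolation remainder gives
$$|F-v|\le C\prod_i|\zeta-\zeta_i|\le C|q|.$$
On the rest of the circle $|q|$ is bounded below, so $|F-v|\le C|q|$ everywhere. Since $|q|\,|\mu|=q\mu$,
$$\Big|\int F\,d\mu\Big|\le\Big|\int v\,d\mu\Big|+C\int q\,d\mu\le C|A\mu|.\qquad∎$$

*Proof of Theorem 3.1.* By Theorem 2.3, it suffices to show that the slices of $h=u-f$ lie in $\mathcal D$.

In case (a), $h_s$ is carried by at most $2K$ points, and we take $q$ vanishing there. In case (b), we take $q\ge0$ with double zeros at the atoms of $f_s$. Then $qh_s=qu_s\ge0$.

In cases (c) and (d), $h_s$ has density $h(E(\cdot,s))$ times a nonnegative function. In case (c), $h(E(\cdot,s))$ is a step function with at most $2K$ jumps. In case (d), its product with the step function $1-2f(E(\cdot,s))$ is nonnegative, and the latter has at most $2K$ jumps. In both cases we place simple nodes at the sign changes of the step function. Their number is even, so we can complete the list with double nodes. ∎

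**Remark 3.3 (thick vessels).** In the tubular case, (2) gives $\|G[h]\|\le C|\!|\!|h|\!|\!|$ for every source $h$. Hence, for any source $f$, any $u\ge0$ and any $f_0\ge0$ concentrated on a $K$-thin set,
$$|\!|\!|u-f|\!|\!|\le C\big(\|G[u-f]\|+|\!|\!|f-f_0|\!|\!|\big).$$
If $f$ arises by spreading the mass of $f_0$ along the wavefronts over a distance $\varrho$, the last term is $O(\varrho\|f_0\|)$.

**Remark 3.4 (noise in general configurations).** Let $f$ be as in (b), and suppose that the data of sources $u_i\ge0$ converge as distributions to those of $f$. Then $u_i\to f$ weakly. Indeed, if the masses were unbounded, a weak limit of $u_i/\|u_i\|$ along a subsequence would be a nonzero nonnegative source with zero data, contradicting (b). So the sequence is bounded, and each of its limit points equals $f$.

## 4. Domains in any dimension

We replace Hermite interpolation by Kergin interpolation. Let $z_1,\dots,z_n$ be points of a ball, possibly repeated, and let $F$ be of class $C^n$ on that ball. The Newton formula of [13] gives a polynomial $\mathcal KF$ of degree less than $n$, whose coefficients are bounded by $C\|F\|_{C^n}$ uniformly in the nodes. It satisfies
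$$|F(y)-\mathcal KF(y)|\le C\|F\|_{C^n}\prod_{i=1}^n|y-z_i|\tag{8}$$
on the ball.

### 4.1 Generic masks

**Theorem 4.1.** *Let $m=2K(d+1)$. For almost every choice of $m$ polynomials on $\mathbb R^d$ of degree less than $2K$ as masks, the data distinguish any two sources concentrated on $K$-thin sets. In the tubular case, (6) holds for their difference with $n=2K$.*

By Corollary 2.4, this number of masks is optimal for stable recovery up to the factor $d+1$.

*Proof.* Let $\mathcal P$ be the space of these polynomials, and let $\mathcal D$ be the cone of measures carried by at most $2K$ points of $\partial\Omega$. Extend a test function to a ball containing $\overline\Omega$ and apply (8) at the atoms. This gives $\|\mu\|_{-2K}\le C\|\mu\|_{\mathcal P'}$ for $\mu\in\mathcal D$.

The functionals on $\mathcal P$ given by $2K$ point masses in $\mathbb R^d$ form a semialgebraic cone of dimension at most $m$. So does its closure. The unit sphere $\mathcal C$ of the closure is thus compact and semialgebraic, of dimension at most $m-1$.

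The $m$-tuples of polynomials annihilated by a given element of $\mathcal C$ have codimension $m$ in $\mathcal P^m$. Hence almost every $m$-tuple is annihilated by no element of $\mathcal C$. For such masks, compactness gives $\|\mu\|_{\mathcal P'}\le C|A\mu|$ on $\mathcal D$. This proves (5), and Theorem 2.3 applies. ∎

### 4.2 Random Fourier masks and convex recovery

We choose the unit of length so that $\overline\Omega\subset(-1,1)^d$, and regard this cube as a subset of $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Distances in this subsection are Euclidean.

Fix an integer $r\ge1$ and $0<\delta\le1$. Let $\mathcal M(K,r,\delta)$ be the class of measures on $\partial\Omega$ such that:

- the measure consists of at most $K$ atoms;
- every ball of radius $\delta$ contains at most $r$ of them;
- atoms of opposite sign are at least $\delta$ apart.

Atoms of the same sign may be arbitrarily close. This matters because crossing points merge where a curve branches or is tangent to a wavefront.

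For a source $u\in BV(\mathbb R^d)$, define $\Lambda_j'u$ by replacing $df(x)$ in (1) with $\partial_sE(y,s)\cdot dDu(x)$. This is the lift of the derivative of $u$ along the rays.

**Theorem 4.2.** *There are constants $R$ and $C$, depending only on $d$ and $r$, with the following property. Let $N$ be the least multiple of $4$ with $N\ge R/\delta$. Form a set $L$ by at least*
$$CK\log^2(2K)\log(2/\delta)$$
*independent uniform draws from $\mathbb Z^d\cap(-N/2,N/2]^d$. Use the masks $1$, $\cos(\xi\cdot y)$ and $\sin(\xi\cdot y)$, $\xi\in L$. With probability at least $1-1/N$, the following statements hold simultaneously for all $f$.*

1. *If $f\ge0$ has slices in $\mathcal M(K,r,\delta)$, then $f$ is the only nonnegative source with its data. In the tubular case, (6) holds with $n=2r$ for $h=u-f$ and every source $u\ge0$.*
2. *Let $f$ be a signed source with slices in $\mathcal M(K,r,\delta)$. Let $\lambda$ be sufficiently large, independently of $f$. Consider the convex problem*
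$$\min\int e^{-\lambda s}\,d|\Lambda_ju|\tag{9}$$
*over the sources $u$ that equal $f$ on $\{\tau<a_j\}$ and have the data of $f$ on $(0,a_{j+1})$. Then $f$ is a minimiser, and every minimiser equals $f$ on $\{\tau<a_{j+1}\}$.*
3. *Statement 2 also holds for sources in $BV$, with $\Lambda'_j$ in place of $\Lambda_j$ both in the hypothesis on the slices and in (9).*

Solving (9) for $j=0,\dots,J-1$ therefore recovers $f$ from its data. In the tubular case there is a single problem.

Part 3 is a weighted directional total variation method. It applies to planar piecewise constant sources whose edges are finitely many disjoint smooth closed curves forming a $K$-thin set. Indeed, two crossing points can be close only where the edge is nearly tangent to the wavefront, and then the two rays cross it in the same direction. So the hypothesis holds for some $r\le K$ and some $\delta>0$.

The static inequality we need is the following one. It belongs to the theory of CS off the grid [19], and its proof uses an iteration in the spirit of the golfing scheme [9].

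**Proposition 4.3.** *With probability at least $1-1/N$, there are $M,M'>0$ such that*
$$\|\mu-\mu_0\|_{-2r}\le M\big(\|\mu\|-\|\mu_0\|\big)+M'|A(\mu-\mu_0)|\tag{10}$$
*for all $\mu_0\in\mathcal M(K,r,\delta)$ and all finite real measures $\mu$ on $\partial\Omega$.*

*Proof.* The number $R\ge2$ will be fixed in Step 4. We may assume that $\delta=R/N$, because decreasing $\delta$ enlarges the class. Put $n'=4r+1$ and
$$\|F\|_i=\max_{|\beta|\le i}\delta^{|\beta|}\|\partial^\beta F\|_{L^\infty(\mathbb T^d)}.$$
Let $\mathcal V$ be the span of the masks, regarded as functions on $\mathbb T^d$.

*Step 1: the discrete input.* Let $\mathcal G=(2\pi/N)\mathbb Z^d\subset\mathbb T^d$. We use two known results about the Fourier matrix of $\mathcal G$.

- By [10, Theorem 4.5], $O(\kappa\log^2\kappa\log N)$ independent uniform rows, suitably normalised, have the restricted isometry property of order $2\kappa$ with any fixed constant. The probability of failure is at most $N^{-c_0}$ for some $c_0>0$.
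- By [8, Theorem 6.13], for each $\vartheta>0$ a sufficiently small isometry constant implies $\|x_S\|_1\le\vartheta\|x\|_1$, for all $x$ in the kernel and all $|S|\le\kappa$.

Take $\kappa=\lceil KR^d\rceil$ and $\vartheta=R^{-n'}$. A bounded number of repetitions of the draw reduces the probability of failure to $1/N$. So we may assume that, for $x\in\mathbb C^{\mathcal G}$,
$$\sum_{z\in\mathcal G}x_ze^{i\xi\cdot z}=0\ \ (\xi\in L)\quad\Longrightarrow\quad\|x_S\|_1\le R^{-n'}\|x\|_1\ \ (|S|\le KR^d).\tag{11}$$
The rest of the proof is deterministic. The constants in Steps 2–4 depend only on $d$ and $r$.

*Step 2: approximation.* Let $F\in C^{n'}(\mathbb T^d)$ be real and supported in $K$ balls of radius $\delta$. We claim that some $v\in\mathcal V$ satisfies
$$\|F-v\|_{2r}\le CR^{-1}\|F\|_{n'}.\tag{12}$$

Let $V$ be the tensor product de la Vallée Poussin kernel with $\widehat V=1$ on $[-N/4,N/4]^d$ and $\widehat V=0$ outside $(-N/2,N/2)^d$. Each factor is twice one Fejér kernel minus another, so $N^{-d}\sum_{z\in\mathcal G}|V(y-z)|\le3^d$. The operator
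$$QF(y)=N^{-d}\sum_{z\in\mathcal G}F(z)V(y-z)$$
multiplies $e^{i\xi\cdot y}$ by $\widehat V(\xi)$ for $\xi\in(-N/2,N/2]^d$. Jackson's theorem gives $\|F-QF\|_0\le CR^{-n'}\|F\|_{n'}$.

Let $\sigma$ be a complex measure on $\mathbb T^d$ that annihilates $e^{i\xi\cdot y}$ for all $\xi\in L$. The vector $x_z=N^{-d}\int V(y-z)\,d\sigma(y)$ satisfies the hypothesis of (11), and $\|x\|_1\le3^d\|\sigma\|$. The support of $F$ contains at most $KR^d$ grid points. Hence
$$\Big|\int F\,d\sigma\Big|\le\Big|\sum_zF(z)x_z\Big|+\|F-QF\|_0\|\sigma\|\le CR^{-n'}\|F\|_{n'}\|\sigma\|.$$
By the Hahn–Banach theorem, and after taking real parts, there is $v\in\mathcal V$ with $\|F-v\|_0\le CR^{-n'}\|F\|_{n'}$. Bernstein's inequality gives $\|F-v\|_{n'}\le CR^{n'}\|F\|_{n'}$. The Landau–Kolmogorov inequality interpolates these bounds to $\|F-v\|_{2r}\le CR^{4r-n'}\|F\|_{n'}$, which is (12).

*Step 3: clusters.* Join two atoms of $\mu_0$ when their distance is less than $\delta/r$. A connected component $\mathsf C$ has at most $r$ atoms, since otherwise $r+1$ atoms would lie in a ball of radius $\delta$. Its diameter is less than $\delta$, so its atoms have a common sign $\epsilon_{\mathsf C}$.

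The open $\delta/(2r)$-neighbourhoods $U_{\mathsf C}$ of the components are disjoint, and $U_{\mathsf C}$ lies within distance $\delta$ of each atom of $\mathsf C$. Choose $\chi_{\mathsf C}\in C_c^\infty(U_{\mathsf C})$ with values in $[0,1]$, equal to $1$ within distance $\delta/(4r)$ of $\mathsf C$, and with $\|\chi_{\mathsf C}\|_{n'}\le C$. Define
$$\Theta(y)=\prod_{z\in\mathsf C}\frac{|y-z|^2}{\delta^2}\ \text{ on }U_{\mathsf C},\qquad\Theta=1\ \text{ outside }\bigcup U_{\mathsf C}.$$
Then $0\le\Theta\le1$, and $\Theta\ge(4r)^{-2r}$ wherever no $\chi_{\mathsf C}$ equals $1$.

Let $\Pi F=\sum_{\mathsf C}\chi_{\mathsf C}\mathcal K_{\mathsf C}F$, where $\mathcal K_{\mathsf C}$ is Kergin interpolation with each atom of $\mathsf C$ taken twice. Rescaling (8) to balls of radius $\delta$ gives
$$\|\Pi F\|_{n'}\le C\|F\|_{2r},\qquad|F-\Pi F|\le C\|F\|_{2r}\,\Theta.\tag{13}$$

*Step 4: exact interpolation.* Let $F_0\in C^{n'}$ be supported in $\bigcup U_{\mathsf C}$. Given $F_i$, choose $v_i$ by (12) and set $F_{i+1}=\Pi(F_i-v_i)$. For large $R$ we have $\|F_{i+1}\|_{n'}\le\frac12\|F_i\|_{n'}$. Thus $v=\sum_iv_i$ converges in $\mathcal V$, and
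$$|F_0-v|\le\sum_i|F_i-v_i-F_{i+1}|\le CR^{-1}\|F_0\|_{n'}\,\Theta.\tag{14}$$

Apply this to $F_0=\sum_{\mathsf C}\epsilon_{\mathsf C}\chi_{\mathsf C}(1-\Theta)$, for which $\|F_0\|_{n'}\le C$, and fix $R$ sufficiently large. We obtain $q\in\mathcal V$ that equals the sign of $\mu_0$ at its atoms and satisfies $|q|\le1-\Theta/2$.

*Step 5: conclusion.* The coefficients of an element of $\mathcal V$ are controlled by its supremum on $\mathbb T^d$. Since $\|\mu\|\ge\int q\,d\mu+\frac12\int\Theta\,d|\mu|$ and $\int q\,d\mu_0=\|\mu_0\|$, we have
$$\tfrac12\int\Theta\,d|\mu|\le\|\mu\|-\|\mu_0\|+C|A(\mu-\mu_0)|.$$

Let $\|F\|_{C^{2r}(\partial\Omega)}\le1$, and extend $F$ to $\mathbb T^d$ with bounded $C^{2r}$ norm. By (13), and by (14) applied to $\Pi F$, there is $v\in\mathcal V$ with $|F-v|\le C\Theta$. As $\Theta$ vanishes at the atoms of $\mu_0$,
$$\Big|\int F\,d(\mu-\mu_0)\Big|\le C|A(\mu-\mu_0)|+C\int\Theta\,d|\mu|.$$
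The last two inequalities give (10). ∎

*Proof of Theorem 4.2.* 1. If $\mu,\mu_0\ge0$, then $\|\mu\|-\|\mu_0\|$ is the component of $A(\mu-\mu_0)$ given by the constant mask. So (10) implies (5) on the cone of these differences, and Theorem 2.3 applies.

2. Let $\mathcal J$ be the objective in (9), let $u$ be feasible, and put $h=u-f$. Then $h$ is supported in $\omega_j$ and has zero data on $(0,a_{j+1})$. Apply (10) to $u_s$ and $f_s$, integrate against $e^{-\lambda s}d\gamma$, and use (7). With $X$ as in the proof of Theorem 2.3,
$$X\le M\big(\mathcal J(u)-\mathcal J(f)\big)+\frac{M'C_0}\lambda X.$$
For $\lambda\ge2M'C_0$, this gives $\mathcal J(u)\ge\mathcal J(f)+X/(2M)$. Hence $f$ is a minimiser, and every minimiser has $\Lambda_jh=0$. As before, this means that $h=0$ on $\{\tau<a_{j+1}\}$.

3. Let $h\in BV$ be supported in $\omega_j$. On the tubes used in Theorem 2.1, put $\widetilde w=w\,|\det dE|$, a smooth positive function. Changing variables,
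$$\Lambda_jh=\widetilde w\,(h\circ E)\,dS\,ds,\qquad\Lambda_j'h=\widetilde w\,\partial_s(h\circ E).$$
The function $h\circ E$ vanishes near $s=0$, so it is the integral of its $s$-derivative. Substituting in (2) gives $G_\Phi[h](t)=\int_{s\le t}\widetilde k(y,s,t)\,d\Lambda'_jh$, where
$$\widetilde k(y,s,t)=\frac1{\widetilde w(y,s)}\Big(\Phi(y)\widetilde w(y,t)+\int_s^tk(y,s',t)\widetilde w(y,s')\,ds'\Big).$$
We have $\widetilde k(y,t,t)=\Phi(y)$. Therefore $\partial_tG_\Phi[h]$ satisfies (2) with $\Lambda_j'h$ in place of $\Lambda_jh$. The new kernel is $\partial_t\widetilde k$, cut off in $y$ outside a neighbourhood of $Y$. It has the required regularity if Theorem 2.1 is used with one more derivative.

The argument of part 2 now shows that $f$ is a minimiser and that every minimiser has $\Lambda_j'h=0$. Integrating in $s$ gives $\Lambda_jh=0$. ∎

## 5. Conclusions

The reduction of CS PAT to a static CS problem does not depend on separation of variables. In a general medium, the coupling between masks is of Volterra type and a stable static recovery inequality absorbs it. The number of masks is governed by the complexity of the source on a single wavefront. Three problems remain open.

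- Our sources, including the competitors in the convex problems, must avoid $Z$. We do not know whether this restriction is necessary.
- Outside the tubular case we have exact recovery and, for nonnegative sources, convergence as the noise tends to zero. We have no rate.
- The constant in (6) comes from an exponential weight. It would be useful to know when it grows only polynomially with the frequency of the masks.

## Appendix A. Uniform stability in the 2D square

Consider the bounded domain model in $(0,1)^2$ with $c=1$ and $f\in H^1_0$. Let $f_{n,l}$ be the coefficient of $f$ with respect to $2\sin(n\pi x_1)\sin(l\pi x_2)$. By [1, Section 3.3], the mask $\sqrt2\sin(l\pi x_2)$ on the side $x_1=1$ records
$$g_l(t)=\sum_{n\ge1}(-1)^n\sqrt2\,\pi n\,f_{n,l}\cos(\lambda_nt),\qquad\lambda_n=\pi\sqrt{n^2+l^2}.$$
The series converges in $L^2_{\mathrm{loc}}(\mathbb R)$.

The following estimate was conjectured in [1, Section 3.4]. A related inequality that combines two sides is proved in [12]. We use the classical construction of biorthogonal functions with a multiplier.

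**Proposition A.1.** *There is an absolute constant $C$ such that, for all $l\ge1$ and $T\ge20$,*
$$\sum_{n\ge l}|f_{n,l}|^2\le C\|g_l\|_{L^2(0,T)}^2.$$

*Proof.* Fix $n\ge l$. With $z^2=\lambda^2-\pi^2l^2$, the function
$$S(\lambda)=\frac{2(-1)^n\pi^2n^2\sin z}{z\,(z^2-\pi^2n^2)}$$
is even and entire of exponential type $1$. It equals $1$ at $\pm\lambda_n$ and vanishes at $\pm\lambda_i$ for $i\ne n$. For real $|\lambda|\ge\pi l$ it is bounded by an absolute constant, as one sees by treating $|z|\le\pi n/2$ and $|z|>\pi n/2$ separately. For real $|\lambda|<\pi l$ we have $|S|\le2e^{\pi l}$.

With $\operatorname{sinc}x=(\sin x)/x$, put
$$F(\lambda)=S(\lambda)\,\Big(\operatorname{sinc}\frac{18(\lambda-\lambda_n)}l\Big)^l\operatorname{sinc}(\lambda-\lambda_n).$$
For real $|\lambda|<\pi l$ we have $18|\lambda-\lambda_n|/l\ge18(\sqrt2-1)\pi>e^\pi$. Thus $|F(\lambda)|\le C|\operatorname{sinc}(\lambda-\lambda_n)|$ on the whole real line.

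The type of $F$ is at most $20$. By the Paley–Wiener theorem, $F(\lambda)=\int_{-20}^{20}\varphi(t)e^{i\lambda t}dt$ with $\|\varphi\|_{L^2}\le C$. Moreover, $F(\lambda_n)=1$, $|F(-\lambda_n)|\le\frac12$, and $F(\pm\lambda_i)=0$ for $i\ne n$.

Integrating the even function $g_l$ against $\varphi$ gives $n|f_{n,l}|\le C\|g_l\|_{L^2(0,20)}$. We square and sum over $n\ge l$, using $\sum n^{-2}<\infty$. ∎
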